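\documentclass[twoside,leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}

\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname. }
\makeatother

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\epv}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\large\bf On the Lie algebras of Riedtmann and Ringel:\\
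an elementary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a representation-directed $\CC$-algebra. Kasjan and Kosakowska
showed that the Lie algebra $L(B)$, defined by Euler characteristics, is
isomorphic to the Lie algebra $\CK(B)$, defined by Hall polynomials.

We give a short proof of this theorem, and of the underlying equality of
structure constants for arbitrary modules. The cohomological passage from
point counts to Euler characteristics is replaced by the uniqueness of the
triangular factorization of a matrix.
\end{abstract}

\section{Introduction}

Let $B$ be a finite dimensional basic $\CC$-algebra which is
representation-directed. Modules are finite dimensional right modules.
For modules $X$, $Y$, $Z$ put
$$
\CE(X,Y;Z)=\{\,U\subseteq Z\ ;\ U\mbox{ is a submodule},\ U\cong X,\
Z/U\cong Y\,\}.
$$
These sets give rise to two Lie algebras over $\ZZ$, with bases $\{v_X\}$
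and $\{u_X\}$ indexed by the isomorphism classes of indecomposable
$B$-modules. Riedtmann's algebra $L(B)$ \cite{Rie} is built from the Euler
characteristics $\chi(\CE(X,Y;Z))$. Ringel's algebra $\CK(B)$ \cite{Rin}
is built from the values at $1$ of the Hall polynomials $\varphi_{YX}^Z$,
which count the analogous sets over finite fields. Riedtmann conjectured
that the two are isomorphic, and this was established by Kasjan and
Kosakowska \cite{KK}. We give a new proof of their two theorems.

\begin{thm}\label{thm:main}
For every representation-directed $\CC$-algebra $B$, the assignment
$$
v_X\longmapsto(-1)^{\dim_{\CC}X-1}\,u_X
$$
defines an isomorphism of Lie algebras $F:L(B)\to\CK(B)$.
\end{thm}

The sign only compensates for opposite conventions in the two products.
The substance lies in the next statement.

\begin{thm}\label{thm:main1}
For every representation-directed $\CC$-algebra $B$ and all $B$-modules
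$X$, $Y$, $Z$, decomposable or not,
$$
\chi(\CE(X,Y;Z))=\varphi_{YX}^Z(1).
$$
\end{thm}

The proof in \cite{KK} lifts $B$ and its modules to $\ZZ$, finds integral
equations for $\CE(X,Y;Z)$ by Galois theory and a transfer principle from
model theory, and then applies the theorem that a polynomial counting the
points of a variety takes the value $\chi$ at $1$. The first steps can be
shortened by spreading out and quoting Katz's form of that theorem
\cite{Katz}. The last step, which rests on \'etale cohomology, then still
carries the argument. We know of no earlier proof that avoids it.

Here no variety $\CE(X,Y;Z)$ is reduced modulo a prime, and we use only
the formal rules for $\chi$ that already underlie Riedtmann's
construction. The argument has two steps. First we forget the factor
module. The Euler characteristics of the sets of submodules of a given
type form the upper triangular factor of an explicit matrix of binomial
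coefficients, and so do, modulo $q-1$, the numbers of such submodules over
$\mathbb{F}_q$. Triangular factorizations are unique, so the two agree.
Then associativity recovers the factor module.

The contents of the sections are as follows.
\begin{itemize}
\item Section \ref{sec:prelim} lists the standard facts that we need on
directed algebras and Euler characteristics.
\item Section \ref{sec:lie} gives the definitions of $L(B)$ and $\CK(B)$.
\item Section \ref{sec:sub} contains the triangular factorization.
\item In Section \ref{sec:proof} we deduce Theorems \ref{thm:main} and
\ref{thm:main1}.
\end{itemize}

The division into these two steps is taken from Ringel's proof that Hall
polynomials exist \cite{Rin}, and Lemma \ref{lem:gen} is a variant of his
reduction. Ringel sorts all homomorphisms between two modules by their
images, a device familiar also from Lov\'asz \cite{Lov}, and divides by
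the order of an automorphism group. This division is impossible at $q=1$,
since $\chi(\Aut M)=0$ for $M\neq0$. Our contribution is to sort
\emph{subspaces} of Hom spaces instead. The divisor then becomes an affine
space, and one computation serves both $\CC$ and $\mathbb{F}_q$. Reduction
of Hall numbers modulo $q-1$ is a standard tool, see for instance
\cite{PX}.

\section{Preliminaries}\label{sec:prelim}

The Auslander--Reiten quiver $\Gamma$ of $B$ is finite and has no oriented
cycles. Number its vertices $1,\dots,m$ so that $i<j$ for each arrow
$i\to j$, and let $X_1,\dots,X_m$ be the corresponding indecomposable
modules. We use the following textbook facts, see \cite[Chapter IX]{ASS}.
\begin{itemize}
\item[(D1)] $\End(X_i)=\CC$, $\Hom(X_i,X_j)=0$ for $i>j$, and
$\Ext^1(X_j,X_i)=0$ for $j\le i$.
\item[(D2)] Indecomposable $B$-modules with the same dimension vector are
isomorphic.
\end{itemize}

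By a {\bf model} of $B$ we mean a finite dimensional algebra over a finite
field $K$ whose Auslander--Reiten quiver is identified with $\Gamma$, as a
translation quiver, and whose indecomposable modules have endomorphism
ring $K$. We use the same notation for modules over $B$ (where $K=\CC$)
and over a model. In both cases the modules
$$
M(a)=X_1^{a_1}\oplus\dots\oplus X_m^{a_m},\qquad a\in\NN^m,
$$
represent each isomorphism class once.

Let $E_j=\bigoplus_{l\to j}X_l\to X_j$ be the minimal right almost split
map. Its kernel is $X_{\tau j}$, to be read as $0$ when $X_j$ is
projective. For all $i,j$ we have an exact sequence
\begin{equation}\label{eq:AR}
0\to\Hom(X_i,X_{\tau j})\to\Hom(X_i,E_j)\to\Hom(X_i,X_j)\to
K^{\delta_{ij}}\to0.
\end{equation}
By induction on $j$, the numbers $h_{ij}=\dim_K\Hom(X_i,X_j)$ are
therefore the same for $B$ and for all its models. Hence so is the
dimension vector $\bd(a)$ of $M(a)$, whose entries are the sums
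$\sum_jh_{pj}a_j$ with $X_p$ projective, and so is the length $|a|$ of
$M(a)$.

The next lemma is already presupposed by the definition of $\CK(B)$,
because without it Hall polynomials would not be unique. We include a
routine proof for completeness. Its second half is an argument of
Auslander \cite{Aus}.

\begin{lem}\label{lem:model}
The algebra $B$ has models over arbitrarily large finite fields.
\end{lem}

{\bf Proof.} Choose a basis of $B$ containing $1$ and bases of the $X_i$.
Take a finitely generated subring $\Lambda\subseteq\CC$ containing the
structure constants of $B$ and of the $X_i$, the entries of the maps
$X_{\tau j}\to E_j\to X_j$, and the entries of mutually inverse
isomorphisms which decompose $B$ and its dual $DB$ into copies of the
$X_i$. The numbers $h_{ij}$ and the exactness of (\ref{eq:AR}) are
expressed by the ranks of finitely many matrices over $\Lambda$. Enlarge
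$\Lambda$ by inverting a largest nonzero minor of each matrix, and also
$n!$ for a given $n$. The quotient $K$ of $\Lambda$ by a maximal ideal is
a finite field with more than $n$ elements, and the ranks are unchanged
over $K$. We obtain a $K$-algebra $C$ and $C$-modules $\overline X_i$ with
the same $h_{ij}$, for which (\ref{eq:AR}) is exact and
$\overline X=\bigoplus_i\overline X_i$ is a generator and cogenerator. In
particular the $\overline X_i$ are pairwise nonisomorphic and have
endomorphism ring $K$.

Summed over $i$, the sequences (\ref{eq:AR}) are projective resolutions of
the simple $\End(\overline X)$-modules, so $\End(\overline X)$ has global
dimension at most $2$. For a $C$-module $M$, an injective copresentation
exhibits $\Hom(\overline X,M)$ as the kernel of a map between projective
modules, so $\Hom(\overline X,M)$ is projective. As $\overline X$ is a
generator, $\Hom(\overline X,-)$ is fully faithful. Thus $M$ is a direct
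sum of copies of the $\overline X_i$. Now (\ref{eq:AR}) displays the
minimal right almost split maps of $C$ and their kernels, so $C$ is a
model. \epv

The Euler characteristic of complex varieties extends to constructible
sets and obeys the following rules, see \cite[Section 4.5]{Ful} and
\cite{Mac}.
\begin{itemize}
\item[(E1)] It is additive on finite partitions into constructible sets.
\item[(E2)] If a morphism maps $V$ to $W$ and every fibre has Euler
characteristic $e$, then $\chi(V)=e\cdot\chi(W)$.
\item[(E3)] It takes the value $1$ on every affine space.
\end{itemize}
The number of points over $\mathbb{F}_q$, taken modulo $q-1$, obviously
obeys the same rules. By the decomposition into Schubert cells, both
invariants take the value $\binom hr$ on the Grassmannian $\Gr_r(K^h)$ of
$r$-dimensional subspaces.

\section{The two Lie algebras}\label{sec:lie}

\subsection{Riedtmann's construction}

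For $B$-modules $X$, $Y$, $Z$, the set $\CE(X,Y;Z)$ is locally closed in a
Grassmannian of subspaces of $Z$. Write
$\chi_{ac}^b=\chi(\CE(M(a),M(c);M(b)))$. By \cite[2.3]{Rie}, the free
abelian group $R(B)$ with basis $v_a=v_{M(a)}$, $a\in\NN^m$, is an
associative ring with unit $v_0$ under the product
$$
v_a\cdot v_c=\sum_b\chi_{ac}^b\,v_b,
$$
and the $v_{X_i}$ span a Lie subalgebra for the commutator. This
subalgebra is $L(B)$.

\subsection{Ringel's construction}

By \cite[Theorem 1]{Rin}, there are polynomials
$\varphi_{ca}^b=\varphi_{M(c)M(a)}^{M(b)}\in\ZZ[T]$, the {\bf Hall
polynomials}, such that
$$
|\CE(M(a),M(c);M(b))|=\varphi_{ca}^b(q)
$$
for every model over a field with $q$ elements. By
\cite[Proposition 5]{Rin}, the free abelian group $\CH(B)_1$ with basis
$u_a=u_{M(a)}$ is an associative ring with unit $u_0$ under the product
$$
u_c\,u_a=\sum_b\varphi_{ca}^b(1)\,u_b,
$$
and the $u_{X_i}$ span a Lie subalgebra. This subalgebra is $\CK(B)$.

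Both $\chi_{ac}^b$ and $\varphi_{ca}^b$ vanish unless
$\bd(b)=\bd(a)+\bd(c)$. For $\varphi_{ca}^b$ this follows from Lemma
\ref{lem:model}.

\section{Submodules of a given type}\label{sec:sub}

In this section we prove Theorem \ref{thm:main1} after summation over the
factor module.

\begin{prop}\label{prop:sub}
For all $a,b\in\NN^m$ we have
$\sum_c\chi_{ac}^b=\sum_c\varphi_{ca}^b(1)$.
\end{prop}

{\bf Proof.} Fix a model over $\mathbb{F}_q$. We carry out one computation
twice: over $B$ with $\mu=\chi$, and over the model with $\mu$ the number
of points. In both cases the values of $\mu$ are taken in $\ZZ/(q-1)$, so
(E1)--(E3) apply.

For a module $Z$ put
$$
\CS_a(Z)=\{\,U\subseteq Z\ ;\ U\cong M(a)\,\},\qquad
G_a(Z)=\prod_{i=1}^m\Gr_{a_i}(\Hom(X_i,Z)).
$$
A point $V=(V_i)$ of $G_a(Z)$ gives an evaluation map
$$
\mathrm{ev}_V:\bigoplus_iV_i\otimes_KX_i\longrightarrow Z,
$$
whose source is isomorphic to $M(a)$. Let $G_a^\circ(Z)$ be the open
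subset of $G_a(Z)$ on which $\mathrm{ev}_V$ is surjective, and set
$$
g_{ab}=\mu(G_a(M(b))),\qquad e_{ab}=\mu(G_a^\circ(M(b))),\qquad
s_{ab}=\mu(\CS_a(M(b))).
$$
The map $V\mapsto\mathrm{Im}\,\mathrm{ev}_V$ on $G_a(M(b))$ is a morphism
on each locus where $\mathrm{ev}_V$ has constant rank, and its fibre over
a submodule $U$ is $G_a^\circ(U)$. Sorting the submodules $U$ by
isomorphism type and applying (E1) and (E2), we get
\begin{equation}\label{eq:LU}
\sum_ce_{ac}\,s_{cb}=g_{ab}=\prod_i\binom{\sum_jh_{ij}b_j}{a_i}.
\end{equation}

Fix $n$, and list the finitely many vectors $a$ with $|a|\le n$ in order
of nondecreasing length. Use them to index square matrices $G=(g_{ab})$,
$E=(e_{ab})$ and $S=(s_{ab})$. Proper submodules and proper factor modules
have smaller length. So $S$ is upper triangular, $E$ is lower triangular,
and (\ref{eq:LU}) reads $G=ES$.

Clearly $s_{aa}=1$. We claim that $e_{aa}=1$ as well. Write
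$$
M(a)=\bigoplus_iK^{a_i}\otimes_KX_i,\qquad
\Hom(X_i,M(a))=K^{a_i}\oplus N_i,
$$
where $N_i=\bigoplus_{j>i}\Hom(X_i,X_j^{a_j})$. For $V\in G_a(M(a))$ the
map $\mathrm{ev}_V$ is block triangular, and its diagonal blocks are
induced by the projections $V_i\to K^{a_i}$ along $N_i$. Hence it is
surjective exactly when all these projections are bijective, that is, when
each $V_i$ is the graph of a linear map $K^{a_i}\to N_i$. So
$G_a^\circ(M(a))$ is an affine space, and the claim follows from (E3).

By (\ref{eq:LU}), the matrix $G$ is the same for $B$ and for the model. We
thus have two factorizations $ES=E'S'$ into unitriangular matrices over
$\ZZ/(q-1)$. The matrix $(E')^{-1}E=S'S^{-1}$ is both lower and upper
unitriangular, so $S=S'$. Now $\CS_a(M(b))$ is the disjoint union of the
sets $\CE(M(a),M(c);M(b))$. Since $n$ was arbitrary, it follows that
$$
\sum_c\chi_{ac}^b\equiv\sum_c\varphi_{ca}^b(q)\equiv
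\sum_c\varphi_{ca}^b(1)\pmod{q-1}
$$
for all $a,b$. The outer terms do not depend on $q$, and $q$ can be taken
arbitrarily large. Therefore they are equal. \epv

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main1}}
\label{sec:proof}

Let $R=R(B)\otimes_{\ZZ}\QQ$. For a dimension vector $d$ put
$\one_d=\sum_{\bd(c)=d}v_c$.

\begin{lem}\label{lem:gen}
The elements $\one_d$ generate the $\QQ$-algebra $R$.
\end{lem}

{\bf Proof.} We show by induction on $|b|$ that $v_b$ lies in the
subalgebra they generate, starting from $v_0=1$. For each length we treat
the decomposable modules first.

Let $M(b)$ be decomposable. Take the largest $i$ with $b_i\neq0$ and write
$M(b)=X_i\oplus M(c)$. By (D1), $\Ext^1(M(c),X_i)=0$ and
$\Hom(X_i,M(b))=\CC^{b_i}$. So $M(b)$ is the only extension of $M(c)$ by
$X_i$. Its submodules isomorphic to $X_i$ are parametrized by
$\mathbb{P}^{b_i-1}$, and each has factor module $M(c)$. Hence
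$v_{X_i}\cdot v_c=b_i\,v_b$, and the induction hypothesis applies to both
factors.

Let $M(b)$ be indecomposable. By (D2), $\one_{\bd(b)}-v_b$ is a sum of
elements $v_c$ with $|c|=|b|$ and $M(c)$ decomposable. These have just
been dealt with. \epv

{\bf Proof of Theorem \ref{thm:main1}.} Define a second product on the
vector space $R$ by
$$
v_a*v_c=\sum_b\varphi_{ca}^b(1)\,v_b.
$$
It is the opposite of Ringel's product, so it is associative with unit
$v_0$. Consider the subspace
$$
A=\{\,y\in R\ ;\ x\cdot y=x*y\mbox{ for all }x\in R\,\}.
$$
It contains $v_0$. It is closed under Riedtmann's product, because for
$y,z\in A$ and $x\in R$ we have
$$
x\cdot(y\cdot z)=(x\cdot y)\cdot z=(x*y)*z=x*(y*z)=x*(y\cdot z).
$$
It also contains every $\one_d$. Indeed, if $\bd(b)=\bd(a)+d$, then the
coefficients of $v_b$ in $v_a\cdot\one_d$ and in $v_a*\one_d$ are the two
sides of the equality in Proposition \ref{prop:sub}; otherwise both are
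zero. By Lemma \ref{lem:gen}, $A=R$. The two products therefore coincide,
which means that $\chi_{ac}^b=\varphi_{ca}^b(1)$ for all $a,b,c$. \epv

{\bf Proof of Theorem \ref{thm:main}.} By Theorem \ref{thm:main1}, the map
$v_M\mapsto u_M$ is an anti-isomorphism of rings $R(B)\to\CH(B)_1$.
Dimension is additive on short exact sequences, so
$\theta(v_M)=(-1)^{\dim_{\CC}M}u_M$ also defines an anti-isomorphism. Then
$$
-\theta([x,y])=\theta(x)\theta(y)-\theta(y)\theta(x)
=[-\theta(x),-\theta(y)].
$$
Thus $-\theta$ is an isomorphism of Lie algebras. It maps $L(B)$ onto
$\CK(B)$, and its restriction to $L(B)$ is $F$. \epv

\begin{cor}
The ring $\CH(B)_1$ is isomorphic to the opposite ring of $R(B)$. For
every model of $B$ over $\mathbb{F}_q$ and all $a,b,c\in\NN^m$, the number
of elements of $\CE(M(a),M(c);M(b))$ is congruent to $\chi_{ac}^b$ modulo
$q-1$.
\end{cor}

{\bf Proof.} Both statements follow from Theorem \ref{thm:main1}, the
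second because $\varphi_{ca}^b(q)\equiv\varphi_{ca}^b(1)\pmod{q-1}$. \epv

\end{document}
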